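\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\defterm}[1]{{\it #1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\tw}{\tilde\omega}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of smooth simply laced Schubert varieties]
{Classification of smooth simply laced Schubert varieties by their cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin, Martin and Reiner proved that Ding's partition varieties, a family of smooth Schubert varieties of type $A$, are determined up to isomorphism by their integral cohomology rings. Lee, Masuda and Park proved the same for toric Schubert varieties of simply laced type.

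We prove it for all smooth Schubert varieties in the complete flag varieties of types $A$, $D$ and $E$. The main step recovers a fibration of the variety from additive power operations on linear forms. We also show that smoothness cannot be omitted: for each $n\geq5$, two non-isomorphic Schubert varieties of type $D_n$ have isomorphic integral cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the integral cohomology ring is a complete invariant of smooth Schubert varieties of types $A$, $D$ and $E$, and that it is not a complete invariant of singular ones.

Let $G$ be a simply connected complex semisimple group, with Borel subgroup $B$ and Weyl group $W$. We identify the set $S$ of simple reflections with the set of nodes of the Dynkin diagram. Throughout, $G$ is \defterm{simply laced}: its simple factors have type $A$, $D$ or $E$. Each $w\in W$ defines a Schubert variety
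$$X_w=\overline{BwB}/B\subset G/B.$$
The \defterm{support} of $w$ is the subdiagram formed by the letters of a reduced word for $w$.

The problem of classifying Schubert varieties up to isomorphism was raised by Develin, Martin and Reiner \cite{DMR}. They solved it for Ding's varieties
$$X_\lambda=\{V_1\subset\dots\subset V_n:\ \dim V_i=i,\ V_i\subset\Cc^{\lambda_i}\},$$
and found that two of these are isomorphic as soon as their integral cohomology rings are. Richmond and Slofstra \cite{RS2} later classified the Schubert varieties in all complete Kac--Moody flag varieties; see \cite{RTX} for the cominuscule case. The cohomological criterion in \cite{RS2} requires an isomorphism that preserves the Schubert basis. Richmond and Slofstra asked whether the ring alone determines a smooth Schubert variety at least up to diffeomorphism or homeomorphism \cite[Question 1.4]{RS2}. For toric Schubert varieties this follows from the rigidity of Bott manifolds \cite{CHJ}. Lee, Masuda and Park \cite{LMP} showed that simply laced toric Schubert varieties are even determined up to isomorphism.

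Our main result treats every smooth simply laced $X_w$. In these types it answers the question of Richmond and Slofstra, with isomorphism in place of diffeomorphism.

\begin{thm}\label{main}
Let $X_w\subset G/B$ and $X_{w'}\subset G'/B'$ be Schubert varieties for simply laced groups $G$ and $G'$, and suppose that $X_w$ is smooth. The following are equivalent.
\begin{enumerate}
\item[(i)] Some isomorphism of Dynkin diagrams from the support of $w'$ to the support of $w$ carries $w'$ to $w$.
\item[(ii)] The varieties $X_w$ and $X_{w'}$ are isomorphic.
\item[(iii)] The graded rings $H^*(X_w;\Zz)$ and $H^*(X_{w'};\Zz)$ are isomorphic.
\item[(iv)] Some graded isomorphism $H^*(X_{w'};\Qq)\to H^*(X_w;\Qq)$ carries $H^2(X_{w'};\Zz)$ onto $H^2(X_w;\Zz)$.
\end{enumerate}
\end{thm}

Ding's varieties with $\lambda_n\leq n+1$ are among the $X_w$. For $\lambda_n\geq n+2$, the presentation in \cite[\S2]{DMR} has no nondegenerate quadratic relation, so $X_\lambda$ does not have the cohomology ring of any $X_w$. Together with \cite{DMR}, the theorem therefore gives (ii)$\iff$(iii) on the union of the two families.

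One would like to remove the word ``smooth'' from Theorem~\ref{main}. This is impossible.

\begin{thm}\label{singular}
For each $n\geq5$, the complete flag variety of type $D_n$ contains two non-isomorphic Schubert varieties whose integral cohomology rings are isomorphic as graded rings. The same therefore holds in types $E_6$, $E_7$ and $E_8$.
\end{thm}

The restrictions to types $A$, $D$, $E$ and to complete flags are also necessary; see Remark~\ref{sharp}.

In Theorem~\ref{main} only (iv)$\implies$(i) needs proof. Under (iv) the Poincar\'e polynomial of $X_{w'}$ is palindromic, so $X_{w'}$ is smooth by the theorems of Carrell and Peterson \cite{Ca,CK}. From \cite{DMR} we take the plan of locating a distinguished linear form by its nilpotence and then passing to the fiber of the corresponding fibration. In place of Gr\"obner bases we use operations, such as $\lambda\mapsto\lambda^p$ modulo $p$, that behave like powers but are additive. Their kernels are automatically spanned by fundamental weights.

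Section~\ref{review} reviews the fibrations of $X_w$ and defines \defterm{tight} elements, those whose cohomology ring has just one quadratic relation. Section~\ref{operations} introduces the power operations, and Section~\ref{recover} uses them to recover a fibration. Section~\ref{tight} determines all cohomology isomorphisms in the tight case, and Section~\ref{general} deduces Theorem~\ref{main}. Theorem~\ref{singular} is proved in Section~\ref{counter}, which is independent of Sections~\ref{operations}--\ref{general}.

\section{Review of $X_w$ and its fibrations}\label{review}

Passing to a Levi subgroup, we assume that $w$ has support $S$, and likewise for $w'$. Objects attached to $w'$ carry primes.

Let $\Phi$ be the root system, with simple roots $\alpha_s$ and inner product normalized by $\ip{\alpha_s,\alpha_s}=2$. Let $\Lambda$ be the weight lattice, with fundamental weights $\omega_s$. We write $\lambda=\sum\lambda_s\omega_s$. The left and right descent sets of $w$ are $D_L(w)$ and $D_R(w)$.

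A subset $T\subset S$ determines a root system $\Phi_T$, a Levi subgroup $G_T$, a Weyl group $W_T$ with longest element $w_T$, and a flag variety $F_T=X_{w_T}$. Let $\Lambda_T$ be the lattice spanned by the $\omega_s$ with $s\in T$, and let $\pi_T:G/B\to G/P^T$ be the projection to the partial flag variety with Picard group $\Lambda_T$. The intersection $X_w\cap F_T$ is a Schubert variety $X_{w|_T}$ \cite[Lemma 4.1]{RS1}. It is a component of the fixed locus of a torus on $X_w$, so it is smooth if $X_w$ is. We call $w$ \defterm{smooth} when $X_w$ is.

When $T$ is understood, $\tw_s\in\Qq\Phi_T$ denotes a fundamental weight of $\Phi_T$. Suppose that $T$ is connected. Then the $\tw_s$ have positive inner products. If $t\notin T$ is adjacent to $e\in T$, then $-\tw_e$ is the projection of $\alpha_t$ to $\Qq\Phi_T$. Hence $\ip{\tw_e,\tw_e}<2$, and $\tw_e$ is minuscule. Recall that the minuscule weights lie in distinct nonzero cosets of the root lattice.

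We use the following standard facts; see \cite{BGG}. The restriction $H^*(G/B;\Zz)\to H^*(X_w;\Zz)$ is onto, and its kernel is spanned by the Schubert classes indexed by the $x\not\leq w$. We have $H^2(X_w;\Zz)=\Lambda$ and
$$R^w:=H^*(X_w;\Qq)=\Sym(\Lambda\otimes\Qq)/I_w .$$
Integration over $X_x$ is the divided difference operator $\partial_x$. The group $W$ acts on $G/B$ by diffeomorphisms, inducing its usual action on $\Lambda$. If $s\in D_R(w)$, then $s$ preserves $X_w$, and $I_w$ is generated by $s$-invariants. A map $R^{w'}\to R^w$ as in Theorem~\ref{main}(iv) will be called a \defterm{lattice isomorphism}. Thus $-1$ and the elements of $W_{D_R(w)}$ induce lattice automorphisms of $R^w$.

The \defterm{height} $\hgt\lambda$ of a linear form is the largest $j$ with $\lambda^j\neq0$ in $R^w$. It is one less than the nilpotence order of \cite{DMR}. Conjugating to a dominant weight shows that the height of $\lambda$ on $F_T$ is
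$$N_T(\lambda):=\#\{\beta\in\Phi_T^+:\ip{\lambda,\beta}\neq0\}.$$

We next describe the quadratic relations. For adjacent nodes $a,b$, draw an arrow $a\to b$ if $ab\leq w$. Every edge carries one or two arrows. The connected components of the graph on $S$ formed by the edges with two arrows are the \defterm{clusters} of $w$. We call $w$ \defterm{tight} if $S$ is a single cluster. For distinct $a,b$,
\begin{equation}\label{square}
\int_{X_{ab}}\lambda^2=
\begin{cases}
\lambda_b(\lambda_b+2\lambda_a)&\text{if $a,b$ are adjacent,}\\
2\lambda_a\lambda_b&\text{otherwise.}
\end{cases}
\end{equation}
Consequently the quadratic part of $I_w$ has a basis indexed by the clusters $Z$:
\begin{equation}\label{quadrics}
q_Z=\sum_{s\in Z}\omega_s^2-\sum_{\{a,b\}}\omega_a\omega_b .
\end{equation}
The second sum is over the edges carrying an arrow with head in $Z$. The sum $q=\sum_Zq_Z$ is the form $\frac12\ip{\gamma,\gamma}$ on the root lattice.

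For nodes $a,t$ in one component of $S$, let $[a,t]\in W$ be the product of the nodes along the path from $a$ to $t$. Put
$$S_t=\{a:[a,t]\leq w\}.$$
This is a subtree containing $t$. By the lifting property of Bruhat order, it contains every left descent of $w$ adjacent to it.

\begin{lem}\label{support}
Let $K\subset S$ and $T=\bigcup_{t\in K}S_t$. Then $\pi_K(X_w)\subset\pi_K(F_T)$. Moreover, the product of the nodes of $S_t$, taken in order of decreasing distance from $t$, is at most $w$.
\end{lem}

\begin{proof}
Take a reduced word for the shortest element of $wW_{S\setminus K}$. Its right descents lie in $K$, so each letter outside $K$ is followed at some point by an adjacent letter. Each letter therefore begins a subword that is a walk to $K$. In a forest, such a walk contains the path between its ends, which proves the first claim. If $K=\{t\}$, orient the edges of $S_t$ by the order of the last occurrences of their ends. The only sink is $t$, which proves the second claim.
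\end{proof}

Call $s$ a \defterm{base node} if $S_s\subset D_L(w)$. Then $C=S_s$ is a connected component of $D_L(w)$, which we call a \defterm{bottom block}. The map $\pi_s:X_w\to\pi_s(F_C)$ is $G_C$-equivariant with homogeneous target. It is therefore a fiber bundle, with fiber $X_{w|_{S\setminus s}}$.

\begin{prop}\label{blocks}
If $w$ is smooth, then every $S_t$ contains a bottom block.
\end{prop}

\begin{proof}
By \cite[Theorems 3.3, 3.6, 3.8 and Proposition 4.2]{RS1}, there are a node $s$, a connected set $C\ni s$, and a reduced factorization $w=vu$ such that $u=w|_{S\setminus s}$, $v=w_Cw_{C\setminus s}$, and $C\setminus s\subset D_L(u)$. Thus $C=S_s$ is a bottom block. If $S_t$ meets $C$ or is adjacent to it, then $S_t\supset C$. Otherwise $S_t$ is the same for $u$ as for $w$. By induction it contains a bottom block of $u$. That block commutes with $C$, so it is a bottom block of $w$.
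\end{proof}

Finally we record how a fibration is twisted over curves. Let $S=J\sqcup K$. Suppose that $w$ is smooth and that $X_w\to Y=\pi_K(X_w)$ is a fiber bundle with fiber $X_u$, where $u\in W_J$ and $\dim Y>0$. Put $V_x(\lambda)=\int_{X_x}e^\lambda$. For $\lambda\in\Qq\Phi_J$ with $V_u(\lambda)\neq0$, there is a unique $\eta(\lambda)\in\Lambda_K\otimes\Qq$ such that $(\lambda+\eta(\lambda))^{\ell(u)+1}$ pushes forward to zero on $Y$. By hard Lefschetz, this says that $(\lambda+\eta(\lambda))^{\ell(u)+1}$ annihilates all products of $\dim Y-1$ elements of $\Lambda_K$. Hence $\eta$ commutes with any isomorphism respecting $\Lambda_K$ and $\Qq\Phi_J$.

\begin{lem}\label{twist}
Let $J_i$ be the components of $J$, and write $u=\prod u_i$ and $\lambda=\sum\lambda^{(i)}$ accordingly. Then $\eta(\lambda)=\sum\eta_i(\lambda^{(i)})$, where each $\eta_i$ is a rational map, homogeneous of degree one. If $\lambda^{(i)}$ is strictly dominant for $\Phi_{J_i}$, the coefficient of $\omega_t$ in $\eta_i(\lambda^{(i)})$ is positive when $u_i\neq w_{J_i}$ and $t$ is adjacent to $J_i$, and is zero otherwise.
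\end{lem}

\begin{proof}
The linear form $\partial_u\lambda^{\ell(u)+1}/(\ell(u)+1)!$ lies in $\Qq\Phi_J$. Applying each $\partial_r$ shows that it equals $\sum V_{ru}(\lambda)\tw_r$, summed over $r\in J\setminus D_L(u)$. The preimage of the Schubert curve $\pi_K(X_t)$ is $X_{tu}$. So the coefficient of $\omega_t$ in $\eta(\lambda)$ is
$$-\sum_{r\in J\setminus D_L(u)}\ip{\tw_r,\alpha_t}\,V_{ru}(\lambda)/V_u(\lambda).$$
For $r\in J_i$ the ratio equals $V_{ru_i}(\lambda^{(i)})/V_{u_i}(\lambda^{(i)})$, which is positive on strictly dominant weights. The number $-\ip{\tw_r,\alpha_t}$ is positive if $t$ is adjacent to $J_i$, and is zero otherwise.
\end{proof}

\section{Power operations on linear forms}\label{operations}

In this section $w$ is smooth and tight, and $w\neq w_S$. Every bottom block $C$ is then a proper subdiagram with at least two nodes. We write $h_C\geq3$ for its Coxeter number. If $t\notin C$ is adjacent to $e\in C$, we call $t$ a \defterm{neighbor} of $C$. Neither $t$ nor $e$ is a base node.

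A \defterm{power operation} of degree $m\geq1$ over a field $k$ is a $W$-equivariant homomorphism $\theta:\Lambda\to H^{2m}(G/B;k)$ such that each $\theta(\omega_t)$ is pulled back from $G/P^t$. Put
$$K(\theta)=\{t\in S:\theta(\omega_t)\text{ vanishes on }X_w\}.$$
The classes $\theta(\omega_t)$ involve disjoint sets of Schubert classes. Therefore
\begin{equation}\label{kernel}
\ker\bigl(\theta:\Lambda\otimes k\to H^{2m}(X_w;k)\bigr)=\Lambda_{K(\theta)}\otimes k .
\end{equation}
The same holds on any Schubert variety $X_y$, where the kernel is stable under $D_R(y)$. Since $t\omega_t+\omega_t$ is the sum of the weights $\omega_a$ over the nodes $a$ adjacent to $t$, we obtain the following.

\begin{lem}\label{spread}
If $t\in D_R(y)$ and $\theta(\omega_t)$ vanishes on $X_y$, then so does $\theta(\omega_a)$ for each $a$ adjacent to $t$. In particular, if $\theta(\omega_t)$ vanishes on $F_C$ for one node $t$ of a bottom block $C$, then $\theta$ vanishes on $F_C$. Thus $K(\theta)$ contains all or none of the base nodes in $C$, according as $\theta$ does or does not vanish on $F_C$.
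\end{lem}

We need three families of operations. In the classical types, $x_i$ denotes the usual coordinate weights, and $n-1,n$ are the spin nodes of $D_n$.
\begin{itemize}
\item In any type, for $m$ a power of a prime $p$, put $\varphi_m(\lambda)=\lambda^m$ over $\Ff_p$.
\item In type $A$, and in type $D$ with $m$ odd, put $\theta_m(\sum a_ix_i)=\sum a_ix_i^m$ over $\Qq$.
\item In type $D$, for even $m=2^jm_0$ with $m_0$ odd, put $\bar\theta_m(\lambda)=\theta_{m_0}(\lambda)^{2^j}$ over $\Ff_2$.
\end{itemize}
The last definition makes sense because $\theta_{m_0}$ is integral. Indeed, the Chern classes of the tautological bundle on a spinor variety are even, hence so is $\sum x_i^{m_0}$.

Let $t$ be a leaf of a subtree $T\subset S$. Each of these operations satisfies
\begin{equation}\label{leaf}
\theta(\omega_t)=\pm\omega_t^m\quad\text{on }F_T,
\end{equation}
except possibly when $S=D_n$ and $t\in\{n-1,n\}\subset T$. It suffices to check this for $\theta_m$. Suppose that $t$ is not a spin node, so that $\theta_m(\omega_t)=x_1^m+\dots+x_t^m$. If $t=\min T$, then $x_1,\dots,x_{t-1}$ vanish on $F_T$ and $x_t=\omega_t$; here $t$ need not be a leaf. If $t=\max T$, then on $F_T$ we have $x_1^m+\dots+x_{t+1}^m=0$ and $x_{t+1}=-\omega_t$. For a spin node, say $t=n-1$ with $n\notin T$, use $\sum x_i^m=0$ and $x_n=-\omega_{n-1}$.

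\begin{lem}\label{vanish}
Let $C$ be a bottom block, and let $\theta$ be one of the operations above, of degree $m\geq h_C$. If $C$ has type $E$, assume that $m$ is prime. Then $\theta$ vanishes on $F_C$.
\end{lem}

\begin{proof}
If $C$ has type $D$, or is $\{n-2,n-1,n\}\subset D_n$, take $t\in C$ with $\pi_t(F_C)$ a quadric of dimension $h_C$, choosing $t=\min C$ when $S=D_n$. Then \eqref{leaf} holds. Either $m>h_C$, or $m=h_C$ and $k=\Ff_2$, and in both cases $\omega_t^m=0$. For any other $C$ of type $A$, take an end node $t$, so that $\pi_t(F_C)=\Pp^{h_C-1}$. Lemma~\ref{spread} finishes these cases.

If $C$ has type $E$, then $m$ does not divide $|W_C|$. The reflection representation occurs in $H^{2j}(F_C;\Qq)$ only when $j$ is an exponent, hence only for $j<h_C$. So it does not occur in $H^{2m}(F_C;\Ff_m)$.
\end{proof}

Now let $t$ be a node that is not a base node. By Proposition~\ref{blocks}, $S_t$ properly contains a bottom block $C$. Let $t_1\in S_t$ be a neighbor of $C$, chosen on the path from $C$ to $t$ if $t\notin C$. We say that such a pair $(C,t_1)$ \defterm{lies under} $t$. It is a \defterm{fork} if $S=D_n$, the node $t_1$ is a spin node, and $C$ contains the other spin node.

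\begin{lem}\label{nonvanish}
Let $(C,t_1)$ lie under $t$, with $t_1$ adjacent to $e\in C$. Let $\theta$ be one of the operations above, of degree $m$. Then $t\notin K(\theta)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The pair is not a fork, and $\omega_e^{m-1}\neq0$ in $H^*(F_C;k)$.
\item[(b)] The pair is a fork, $\theta=\theta_m$, and $m\leq h_C+1$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $t\notin C$, and let $e=t_0,t_1,\dots,t_j=t$ be the path. The elements $y_i=w_Ct_1\cdots t_i$ are at most $w$. The class $\partial_{t_i}(\omega_{t_i}^m)$ restricts to $\omega_{t_{i-1}}^{m-1}$ on $X_{y_{i-1}}$. In case (a), induction gives $\omega_t^m\neq0$ on $X_{y_j}$, and \eqref{leaf} applies.

In case (b) we may take $t=t_1=n$. Write $x=x_{n-1}$, $z=x_n$ and $h=h_C$. Then
$$\partial_n\theta_m(\omega_n)=\frac{x^m+z^m}{x+z}=\sum_i(-1)^ix^{m-1-i}z^i .$$
On $F_C$ the relations between $x$ and $z$ are generated by $x^h$ and $\sum_ix^{h-1-i}z^i$. There are none in degree below $h-1$. In degree $h-1$ all coefficients of a relation agree, and in degree $h$ the coefficients of the mixed monomials agree. Since $h\geq3$, the alternating sum is nonzero on $F_C$. Hence $\theta_m(\omega_n)\neq0$ on $X_{y_1}$.

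Now suppose that $t\in C$, and let $\Pi$ be the path from $t_1$ to $t$. The element $y=w_C[t_1,t]\leq w$ ends in $w_{\Pi\setminus t_1}[t_1,t]=w_\Pi$, so $\Pi\subset D_R(y)$. If $\theta(\omega_t)$ vanished on $X_y$, then so would $\theta(\omega_{t_1})$, by Lemma~\ref{spread}. We have just seen that it is nonzero on $X_{w_Ct_1}\subset X_y$.
\end{proof}

\section{Recovering a base node}\label{recover}

In this section $w$ and $w'$ are smooth tight elements of the same Weyl group, both different from $w_S$, and $\phi\in W$ satisfies $\phi(I_{w'})=I_w$. We prove the following.

\begin{thm}\label{ray}
There are base nodes $s$ of $w$ and $s'$ of $w'$ with $\phi(\omega_{s'})=\pm\omega_s$.
\end{thm}

The element $\phi$ acts on $H^*(G/B;\Zz)$ and carries the kernel of restriction to $X_{w'}$ onto the kernel of restriction to $X_w$, because these kernels are saturated. By \eqref{kernel}, every power operation satisfies
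\begin{equation}\label{transport}
\phi(\Lambda_{K'(\theta)}\otimes k)=\Lambda_{K(\theta)}\otimes k .
\end{equation}
Say that sets of nodes $K'$ and $K$ \defterm{correspond} if $\phi(\Lambda_{K'})=\Lambda_K$. We first show how to pass from a congruence to a correspondence. Recall that a prime $p$ is \defterm{good} for $C$ if $\Zz\Phi_C/\Zz\Psi$ has no $p$-torsion for any closed subsystem $\Psi$. The bad primes are $2$ in type $D$, and $2,3$ in type $E$, together with $5$ for $E_8$ \cite[I.4]{SS}.

\begin{lem}\label{lift}
Let $L',L$ correspond. Let $K'\subset L'$ and $K\subset L$ be sets of base nodes with $\phi(\Lambda_{K'}\otimes\Ff_p)=\Lambda_K\otimes\Ff_p$. Suppose that for each bottom block $C$ meeting $K$, either $p$ is good for $C$, or every node of $L$ in or adjacent to $C$ belongs to $K$. Suppose the same for $K'$. Then $K'$ and $K$ correspond.
\end{lem}

\begin{proof}
Let $\CC$ be the union of the bottom blocks meeting $K$. We have $\hgt\lambda\geq N_\CC(\lambda)$ for all $\lambda$, with equality on $\Lambda_K$ by Lemma~\ref{support}. For $\xi\in\Lambda_K\otimes\Ff_p$, let $d(\xi)$ be the least height of a lift of $\xi$ to $\Lambda_K$.

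Let $\lambda'\in\Lambda_{K'}$ be a lift of least height of a class $\xi'$. Put $\mu=\phi(\lambda')\in\Lambda_L$ and $\xi=\phi(\xi')$. We choose a lift $\lambda\in\Lambda_K$ of $\xi$ block by block. If $p$ is good for $C$, we make $\lambda$ orthogonal to every $\beta\in\Phi_C$ with $p\mid\ip{\mu,\beta}$. If $p$ is bad for $C$, we let $\lambda$ agree with $\mu$ on $C$. Then
$$d'(\xi')=\hgt\mu\geq N_\CC(\mu)\geq N_\CC(\lambda)\geq d(\xi).$$
By symmetry, equality holds throughout. So $\mu$ and $\lambda$ are orthogonal to the same roots of $\Phi_\CC$. In particular $\mu_e=0$ for $e\in\CC\setminus K$.

Suppose that $\mu_t\neq0$ for some $t\notin\CC$, and consider $X_{w_\CC t}\subset X_w$. If $t$ is not adjacent to $\CC$, this variety is $F_\CC\times\Pp^1$. On it $\mu$ has height $N_\CC(\mu)+1$, a contradiction. If $t$ is adjacent to $e\in\CC$, then $t\mu$ has the same height on it as $\mu$, so $N_\CC(t\mu)\leq N_\CC(\lambda)$. Now $p\mid\mu_t$, and $t$ is adjacent to no block of $\CC$ for which $p$ is bad. Hence every root counted by $N_\CC(\lambda)$ is counted by $N_\CC(t\mu)$. Since $e\notin K$, the root $\alpha_e$ is counted by the latter only, again a contradiction.

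Thus $\mu\in\Lambda_K$. The lifts $\lambda'$ span $\Lambda_{K'}\otimes\Qq$, and $|K|=|K'|$, so the lemma follows.
\end{proof}

A nonempty set of base nodes is \defterm{full} if it contains all or none of the base nodes of each bottom block.

\begin{prop}\label{full}
There are full sets of base nodes $K'$ and $K$ that correspond.
\end{prop}

\begin{proof}
Let $h$ be the least Coxeter number of a bottom block of $w$ or $w'$. Choose an operation $\theta$ of degree $m$ as follows.
$$
\begin{array}{c|c|l}
\text{type of }S&\theta&m\\ \hline
A&\theta_m&h\\
D&\theta_m&\text{the odd one of }h,\ h+1\\
E&\varphi_m&\text{the least prime}\geq h
\end{array}
$$
In type $E$ we have $h\in\{3,4,5,6,7,8,10,12,18\}$, so $m\leq h+1$ unless $(h,m)=(8,11)$. Put $L=K(\theta)$ and $L'=K'(\theta)$. They have the same size by \eqref{transport}. By Lemma~\ref{vanish} they contain the base nodes of every block with Coxeter number $h$, so they are nonempty.

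Let $t_1$ be a neighbor of a bottom block $C$, adjacent to $e\in C$. The variety $\pi_e(F_C)$ is minuscule. Call $(C,t_1)$ \defterm{short} if $\dim\pi_e(F_C)<m-1$. If the pair is not short, then $\omega_e^{m-1}\neq0$ in $H^*(F_C;k)$. This is clear over $\Qq$. Over $\Ff_m$ it holds because the degree of a $j$-dimensional minuscule Schubert variety divides $j!$, by Peterson's hook formula \cite{Na}. Lemma~\ref{nonvanish} now gives:
\begin{equation}\label{short}
\text{if $t\in L$ is not a base node, then every pair lying under $t$ is short.}
\end{equation}
A minuscule variety of $C$ is either $\Pp^{h_C-1}$ or has dimension at least $h_C$. So there are just two kinds of short pair.
\begin{enumerate}
\item[(S1)] $S$ has type $D$ or $E$, $h$ is even, $C=A_{h-1}$, and $\pi_e(F_C)=\Pp^{h-1}$. In type $E$ this forces $h\in\{4,6\}$.
\item[(S2)] $S$ has type $E$, $h=8$, $C=D_5$, and $\pi_e(F_C)$ is the quadric of dimension $8$.
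\end{enumerate}
Neither kind is a fork, and in both $h_C=h$.

We claim that $L'$ and $L$ correspond. In types $A$ and $D$ this is \eqref{transport}. In type $E$, consider the roots whose coefficients at the nodes of $L$ are all divisible by $m$. By \eqref{transport}, this set is the image under $\phi$ of the analogous set for $L'$. No root has a coefficient above $6$. A root with a coefficient $5$ has full support and only one such coefficient. So the set is $\Phi_{S\setminus L}$, and the claim follows, unless $m=3$, or $m=5$ and $|L|=1$. In these two cases $L$ and $L'$ consist of base nodes, by \eqref{short}. The prime $m$ is also good for the blocks they meet: $5$ is good for every proper subdiagram, and a block on which $\varphi_3$ vanishes contains no $A_3$. Lemma~\ref{lift}, applied to $L,L'\subset S$, proves the claim.

If $L$ and $L'$ consist of base nodes, they are full by Lemma~\ref{spread}, and we are done. Otherwise a short pair exists. The case of type $E$ with $h=6$ is Lemma~\ref{A5} below. In the other cases choose a second operation $\theta^*$: take $\bar\theta_h$ in type $D$, and in type $E$ take $\varphi_4$ if $h=4$ and $\varphi_9$ if $h=8$. Let $p$ be its characteristic, and put
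$$K=L\cap K(\theta^*),\qquad K'=L'\cap K'(\theta^*).$$
Every short pair satisfies Lemma~\ref{nonvanish}(a) for $\theta^*$, so $K$ and $K'$ consist of base nodes. We have $\phi(\Lambda_{K'}\otimes\Ff_p)=\Lambda_K\otimes\Ff_p$, and both sets are full by Lemmas~\ref{spread} and~\ref{vanish}. A block for which $p$ is bad occurs in no short pair. By \eqref{short}, the nodes of $L$ in or adjacent to such a block are base nodes of that block. So Lemma~\ref{lift} applies.
\end{proof}

In the remaining case we estimate heights directly.

\begin{lem}\label{A5}
In the preceding proof, suppose that $S$ has type $E$, that $h=6$, and that $L$ contains a node that is not a base node. Then the sets $K',K$ of all base nodes correspond.
\end{lem}

\begin{proof}
Every bottom block contains the branch node. So $w$ and $w'$ have unique bottom blocks $C$ and $C'$, and $C=A_5$.

Suppose that $C'\neq A_5$. Then $L'$ consists of base nodes, and $\varphi_7$ vanishes on $F_{C'}$. So $C'$ contains neither $A_7$ nor $D_5$, and is $A_6$ or $D_4$. For $s\in K$, the class $\phi^{-1}(\omega_s)\in\Lambda_{L'}$ has height $5$, $8$ or $9$, and its fourth power is nonzero modulo $2$. But a nonzero class on $F_{A_6}$ has height $6$ or at least $10$, and $\varphi_4$ vanishes on $F_{D_4}$ because it vanishes on the six-dimensional quadric. Hence $C'=A_5$, and the next two steps apply to both $w$ and $w'$.

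\smallskip\noindent{\sf Step 1: the shape of $L$.}
If $|S_t|\geq7$, Lemma~\ref{support} gives a product $x\leq w$ of seven nodes forming a tree directed toward $t$. The integral of $\omega_t^7$ over $X_x$ counts the linear extensions of this tree. By the hook formula it is prime to $7$, so $t\notin L$. Thus each $t\in L\setminus K$ has $S_t=C\cup t_1$, where $t_1$ is attached to an end of $C$.

Let $J$ be the component of $S\setminus K$ containing such a $t$. It contains $t_1$, since no base node lies on the path from $t_1$ to $t$. By Proposition~\ref{blocks}, the path $\Pi=(C\cap J)\cup t_1$ contains a bottom block of $w|_J$. This block contains $C\cap J\subset D_L(w|_J)$. It cannot equal $C\cap J$, or its base nodes would be base nodes of $w$. So it is $\Pi$. It follows that $w_\Pi\leq w$. It also follows that each $a\in L\cap J$ has $S_a=C\cup t_1$, and so lies in $\Pi$.

There is at most one such path at each end of $C$. Let $U$ be the union of these paths. Then $L\subset K\cup U$, and $X_w$ contains the $W_U$-stable variety $G_C\cdot F_U$.

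\smallskip\noindent{\sf Step 2: heights.}
Write $\mu\in\Lambda_L$ in type $A$ coordinates for the path $C\cup U$, so that the $\mu_t$ are the consecutive differences. Each path $\Pi$ gives a \defterm{tail} of $|\Pi|+1\geq3$ coordinates, permuted by $W_\Pi$. The tails are disjoint. Suppose that $\mu\notin\Lambda_K$. Then $\mu$ is nonconstant on a tail, say the right one. Delete any one entry of the left tail, if there is a left tail, and call the result a \defterm{septuple} of $\mu$. Then:
\begin{enumerate}
\item[(a)] Deleting any entry of the right tail from a septuple leaves at most $\hgt\mu$ pairs of unequal entries.
\item[(b)] If every value of a septuple occurs in the right tail, then the septuple has at most $\hgt\mu$ pairs of unequal entries.
\end{enumerate}
For (a), restrict a $W_U$-conjugate of $\mu$ to $F_C$. For (b), restrict it to $G_C\cdot F_\Pi$. In the flag variety of $\Cc^7$ this is $\{V_j\subset\Cc^6\}$, where $j=6-|\Pi|$, and it has class $x_1\cdots x_j$. The highest nonzero power of the septuple is a multiple of the class of the product of the flag varieties of its level sets. On that product $x_1\cdots x_j\neq0$, because no level set lies in $\{1,\dots,j\}$. This proves (b).

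Assume $\hgt\mu\leq9$. By (b), a septuple with two values has multiplicities $(6,1)$. From a septuple with at least three values, one can delete an entry of the right tail and retain at least three values. Then (a) gives $\hgt\mu=9$. If all septuples have multiplicities $(6,1)$, then all coordinates of $\mu$ but one are equal, and $\hgt\mu=6$ by (b) and Lemma~\ref{support}. In particular, every class in $\Lambda_L$ of height $5$ or $8$ lies in $\Lambda_K$.

\smallskip\noindent{\sf Step 3: conclusion.}
The nodes of $K$ cut the six coordinates of $C$ into groups. The indicator vector of a group of size $j$ has height $j(6-j)$, and the indicators of all but any one of the groups span $\Lambda_K$. So $\Lambda_K$ is spanned by classes of height $5$ or $8$, unless $K$ is the middle node alone, in which case it has no such class. This proves the lemma except when $K=\{s\}$ and $K'=\{s'\}$ are both middle nodes.

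In that case, suppose that $\mu=\phi(\omega_{s'})$ is not in $\Lambda_K$, and use the notation of Step~2. Here $\hgt\mu=9$, and a septuple has three left entries and a right tail of four. Suppose a septuple has at least three values, none occurring five times. Then deleting a suitable entry of the right tail leaves at least three values, none occurring four times. This gives at least $11$ unequal pairs, contrary to (a). So each septuple has multiplicities $(6,1)$ or $(5,1,1)$. In the second case, (b) shows that one singleton is on the left and the other on the right.

Thus three entries of the right tail are equal. Since $\hgt\mu\neq6$, there is also a nonconstant left tail, and by symmetry three of its entries are equal. Deleting the fourth gives a septuple with multiplicities $(6,1)$. So $\mu$ is orthogonal to a subsystem of type $A_5$. Having two tails forces $S=E_8$. The roots orthogonal to $\omega_{s'}$ then have type $A_4A_2A_1$, $A_4A_3$ or $D_5A_2$, and none of these contains $A_5$. This contradiction finishes the proof.
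\end{proof}

It remains to cut the sets of Proposition~\ref{full} down to single nodes.

\begin{proof}[Proof of Theorem~\ref{ray}]
Let $K',K$ be corresponding sets of base nodes, and let $\CC$ be the union of the blocks meeting $K$. A root $\beta$ restricts to a functional $\bar\beta$ on $\Lambda_K$. If $\bar\beta\neq0$, we say that $\beta$ lies on the line $\Qq\bar\beta$. The \defterm{weight} of a line is the number of positive roots of $\Phi_\CC$ on it. The top self-intersection of $\lambda\in\Lambda_K$ on $\pi_K(X_w)=\pi_K(F_\CC)$ is a constant times the product of the $\ip{\lambda,\beta}$, over $\beta\in\Phi_\CC^+$ with $\bar\beta\neq0$. By unique factorization, $\phi$ preserves weights.

Take $K',K$ to be full. Let $J$ be a component of $S\setminus K$. Then $\Phi_J=\phi(\Phi_{J'})$ for a component $J'$ of $S\setminus K'$. We have $J\not\subset\CC$. Indeed, a node $t\in J\cap\CC$ is not a base node, so $S_t$ contains a neighbor of its block, and the path from that neighbor to $t$ contains no base node.

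Let $M$ be the nonempty set of nodes of $K$ adjacent to $J$. Consider the lines of positive weight on which all roots are orthogonal to $\Phi_J$. They include $\Qq\bar\alpha_s$ for $s\in K\setminus M$. Conversely, let $\beta\in\Phi_\CC^+$ be orthogonal to $\Phi_J$. It has coefficient zero at some node of $J$, and orthogonality to that simple root forces coefficient zero at the adjacent nodes. Continuing, $\beta$ has coefficient zero on all of $J\cup M$. So the common kernel of these lines is $\Lambda_M$, and $M$ corresponds to the analogous set $M'$.

Now restrict roots to $\Lambda_M$ instead. The lines of positive weight split into irreducible configurations, one for each block meeting $M$. Passing to one of them, we may assume that $M\subset C$ and $M'\subset C'$ for single blocks $C,C'$. If $|M|=1$, we are done.

Otherwise, note that the subtree $J\cap C$ is adjacent to every node of $M$ and to a node outside $C$. So it contains the branch node, $M=\{s_1,s_2\}$ meets two arms of the diagram, and the third arm is not contained in $C$. The same holds for $M'$. Put $a=\bar\alpha_{s_1}$ and $b=\bar\alpha_{s_2}$, and call $\Qq a$ and $\Qq b$ the \defterm{simple} lines. Their kernels are spanned by $\omega_{s_2}$ and $\omega_{s_1}$, so it suffices to show that $\phi$ carries some simple line to a simple line. This is automatic if $C$ or $C'$ is a path, for then only three lines have positive weight.

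Assume that neither is a path. The third arm then has at least two nodes, so we may take $s_1$ to form an arm by itself. Since $S\setminus s_1$ is a path, no root restricts to $2b$. Let $\rho(c)$ be the proportion of the roots with restriction $c\neq0$ that lie in $\Phi_C$. The group $W_{S\setminus M}$ is transitive on the roots with restriction $c$ \cite[Lemma 1]{ABS}. Let $\gamma,\delta,\gamma+\delta$ be positive roots with nonzero restrictions. For $z\in W_{S\setminus M}$, the root $z(\gamma+\delta)$ lies in $\Phi_C$ exactly when $z\gamma$ and $z\delta$ both do. Averaging over $z$ gives
$$\rho(\bar\gamma+\bar\delta)\leq\rho(\bar\gamma),$$
with strict inequality if $\gamma\in\Phi_C$ and $\delta\notin\Phi_C$.

Taking $\gamma=\alpha_{s_2}$ and $\delta=\sum_{t\in J\cup s_1}\alpha_t$ gives $\rho(a+b)<\rho(b)$. A positive root $\beta$ involving both $s_1$ and $s_2$ is reached from $\alpha_{s_2}$ by a chain of roots, adding one simple root at a time. The restrictions pass through $a+b$, so $\rho(\bar\beta)<\rho(b)$. Hence any line that maximizes the ratio of its weight to its number of positive roots is simple. The same holds for $M'$, and $\phi$ preserves this ratio.
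\end{proof}

\section{The tight case}\label{tight}

For tight elements we can describe every lattice isomorphism. When $w=w_S$, this is the known description of the automorphisms of the cohomology of $G/B$; see Papadima \cite{Pa}.

\begin{thm}\label{tightthm}
Let $w,w'$ be smooth and tight. Every lattice isomorphism $\phi:R^{w'}\to R^w$ has the form $\epsilon y\tau$, where $\epsilon=\pm1$, $y\in W_{D_R(w)}$, and $\tau:S'\to S$ is a diagram isomorphism with $\tau(w')=w$. If $w=w_S$, either sign $\epsilon$ may be prescribed.
\end{thm}

\begin{proof}
We induct on $|S|$. By \eqref{quadrics}, $\phi(q')$ is a multiple of $q$. Both forms are primitive and positive definite, so $\phi(q')=q$. The roots are the vectors of the root lattice on which $q=1$, so $\phi$ is an isomorphism of root systems. After identifying the diagrams suitably, we may assume that $\phi\in W$. If $w$ or $w'$ is $w_S$, then both are, since their lengths agree. The theorem then follows by applying these remarks to $\phi$ and $-\phi$.

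Otherwise Theorem~\ref{ray} applies. Replacing $\phi$ by $-\phi$ if necessary, we have base nodes with $\phi(\omega_{s'})=\omega_s$. Let $u=w|_{S\setminus s}$. By the Leray--Hirsch theorem, $R^u$ is the quotient of $R^w$ by the annihilator of the highest nonzero power of $\omega_s$. So $\phi$ induces a lattice isomorphism $R^{u'}\to R^u$.

Being an isometry, $\phi$ matches the components $J_i'$ of $S'\setminus s'$ with the components $J_i$ of $S\setminus s$. The factors $u_i$ of $u$ are smooth and tight. By induction, $\phi$ restricts to $\epsilon_iy_i\tau_i$ on $\Phi_{J_i'}$, where we take $\epsilon_i=1$ whenever $u_i=w_{J_i}$. Since $D_R(u)\subset D_R(w)$, we may assume that every $y_i=1$.

Now apply Lemma~\ref{twist}. Scaling the $\lambda^{(i)}$ separately in the identity $\phi\eta'=\eta\phi$ gives
$$\phi\bigl(\eta_i'(\lambda^{(i)})\bigr)=\epsilon_i\,\eta_i(\tau_i\lambda^{(i)}).$$
If $u_i\neq w_{J_i}$ and $\lambda^{(i)}$ is strictly dominant, then the left side and $\eta_i(\tau_i\lambda^{(i)})$ are both positive multiples of $\omega_s$. So every $\epsilon_i=1$.

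Thus $\phi$ carries positive roots to positive roots, and is a diagram isomorphism $\tau$. Finally, $\tau(I_{w'})=I_w$ gives $\tau(w')=w$.
\end{proof}

\section{The general case}\label{general}

Now let $w,w'$ be arbitrary smooth elements, and let $\phi:R^{w'}\to R^w$ be a lattice isomorphism. We remove one cluster at a time. To reattach it we must keep track of individual nodes. Say that $t'\in S'$ \defterm{matches} $t\in S$ if
$$\phi(\omega_{t'})^2=\omega_t^2\ \text{ in }R^w\qquad\text{and}\qquad\phi(\omega_{t'})\equiv\omega_t\pmod{2\Lambda}.$$

\begin{lem}\label{match}
Let $\nu=\phi(\omega_{t'})$. Suppose that $\nu_t\neq0$ and $\nu^2=c\,\omega_t^2$ with $c>0$. Then either $\nu=\pm\omega_t$, or $\nu=\pm(2\omega_a-\omega_t)$ for a cluster $\{a\}$ whose only incoming arrow is $t\to a$. In both cases $t'$ matches $t$.
\end{lem}

\begin{proof}
The vector $\nu$ is primitive. By \eqref{square}, it is supported on $t$ or on an edge $\{t,a\}$. Assume the latter. Any arrow $b\to a$ gives $\nu_a=-2\nu_b$, so $b=t$.

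If $t\to a$, then $\nu=\pm(2\omega_a-\omega_t)$. An arrow $a\to t$ would give $c=-3$. So $\{a\}$ is a cluster, and $\nu^2-\omega_t^2=4q_{\{a\}}$ vanishes in $R^w$.

Otherwise $a\to t$, and $c=\nu_t(\nu_t+2\nu_a)$ is an integer. As $\omega_{t'}^2\neq0$, some arrow ends at $t'$. Evaluating $\phi^{-1}(\omega_t)^2=c^{-1}\omega_{t'}^2$ on that arrow shows that $c^{-1}$ is also an integer. Then $c=1$ and $\nu_a=0$, a contradiction.
\end{proof}

A \defterm{sink} is a cluster that no arrow leaves. Each component of $S$ has one. If $Z$ is a sink, then $w=vu$ with $v\in W_{S\setminus Z}$ and $u\in W_Z$, and $X_w$ is a bundle over $X_v$ with fiber $X_u$. The ring $R^v$ is the subalgebra of $R^w$ generated by $\Lambda_{S\setminus Z}$, and $R^u$ is the quotient by the ideal it generates.

An isomorphism need not respect sinks. For the Hirzebruch surface, this is shown by the extra automorphism in \cite[\S6]{DMR}; see also \cite{CM}. The next lemma corrects for it with an automorphism of the same kind.

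\begin{lem}\label{sink}
There are sinks $Z',Z$ and a lattice automorphism $\psi$ of $R^w$ such that $\psi\phi$ carries $\Lambda_{S'\setminus Z'}$ onto $\Lambda_{S\setminus Z}$ and $\Qq\Phi_{Z'}$ onto $\Qq\Phi_Z$. Moreover, $\psi$ preserves $\Lambda_T$ for each component $T$ of $S$, and nodes that match under $\phi$ also match under $\psi\phi$.
\end{lem}

\begin{proof}
View the quadratic relations as forms on $\Qq\Phi$. Call a hyperplane $\HH$ in the space of these relations \defterm{terminal} if its members have a nonzero common radical, and some member is positive definite modulo that radical. This notion is preserved by $\phi$.

A sink $Z$ gives the terminal hyperplane $\HH_Z$ spanned by the other forms in \eqref{quadrics}. Its radical is spanned by the $\alpha_s$ with $s\in Z$. The annihilator of this radical in $\Lambda$ is $\Lambda_{S\setminus Z}$, and the derivatives of the quadratic relations along it span $\Qq\Phi_Z$. So if $\phi(\HH_{Z'})=\HH_Z$ for some sinks, we may take $\psi=1$.

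We determine the other terminal hyperplanes. Let $\gamma\neq0$ lie in the radical of $\HH$, and let $l_Z$ be the derivative of $q_Z$ along $\gamma$. The $l_Z$ span a line, and their sum is $\ip{\gamma,\cdot\,}$.

Suppose that only one $l_Z$ is nonzero. Then $\HH$ is spanned by the forms other than $q_Z$. If an arrow $t\to s$ left $Z$, a semidefinite member of $\HH$ would have no term $\omega_t^2$, hence no term $\omega_t\omega_s$, hence no term $\omega_s^2$. But $\alpha_s$ is not in the common radical. So $Z$ is a sink.

Suppose that at least two $l_Z$ are nonzero. Two of the forms \eqref{quadrics} share at most one variable, so all $l_Z$ are multiples of a single $\omega_t$. Then $\gamma$ is a multiple of $\omega_t$, and $\ip{\gamma,\omega_s}\neq0$ for every $s$ in the component of $t$. An arrow entering a cluster $Z$ of this component from a node $a\notin Z$ makes $\omega_a$ occur in $l_Z$. So all arrows between clusters of this component start at $t$. Call such an $\HH$ \defterm{spurious}. Its radical is $\Qq\omega_t$, and there is at most one for each component.

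Assume now that $\phi$ carries no sink hyperplane to a sink hyperplane. It then matches the sinks on either side with spurious hyperplanes on the other. By counting, every component on either side has exactly one sink and one spurious hyperplane, and the sink is a single node. Fix a component of $S$. It has the form $Z\cup\{a\}$, where $Z$ is a cluster and the two are joined by an arrow $t\to a$. Its spurious hyperplane is $\phi(\HH_{\{a'\}})$ for a sink $\{a'\}$.

The reflection $a'$ fixes all quadratic relations of $R^{w'}$, and its invariants generate $I_{w'}$. So $\sigma=\phi a'\phi^{-1}$ fixes $q$, and is the orthogonal reflection with $\sigma(\omega_t)=-\omega_t$. It preserves $\Lambda$, and $I_w$ is generated by $\sigma$-invariants. Put $A=\Qq[\alpha_s:s\neq t,a]$, so that $A[\omega_t]=\Sym(\Lambda_{S\setminus a}\otimes\Qq)$. It follows that $I_w\cap A[\omega_t]$ is generated by elements of $A[\omega_t^2]$. Together with $\alpha_a^2-\omega_t^2$, these generate $I_w$. Hence there is an automorphism $\psi$ of $R^w$ that fixes $A$ and interchanges $\omega_t$ with $\alpha_a=2\omega_a-\omega_t$.

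The map $\psi$ fixes $\omega_a$ and the weights of the other components. If $\lambda\in\Lambda_{S\setminus a}$, then $\lambda-\sigma\lambda=j\omega_t$ for an integer $j$, and $\psi\lambda-\lambda=j(\omega_a-\omega_t)$. So $\psi$ preserves $\Lambda$ and each $\Lambda_T$. By construction, $\psi\phi(\HH_{\{a'\}})=\HH_{\{a\}}$.

Matches with nodes outside $Z\setminus t$ are clearly retained. No node $r\in Z\setminus t$ is matched under $\phi$. Otherwise Lemma~\ref{match} would give $\phi(\omega_{r'})=\pm\omega_r$. Since $\omega_r$ annihilates all sink radicals, $\omega_{r'}$ would annihilate the spurious radical of its own component, which it does not.
\end{proof}

\begin{prop}\label{induction}
There is a diagram isomorphism $\tau:S'\to S$ such that
\begin{enumerate}
\item $\tau(w')=w$;
\item $\phi(\Lambda_{T'})=\Lambda_{\tau(T')}$ for each component $T'$ of $S'$;
\item $\tau(r')=r$ whenever $r'$ matches $r$.
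\end{enumerate}
\end{prop}

\begin{proof}
We induct on $|S|$, the empty case being trivial. By Lemma~\ref{sink}, we may assume that $\phi$ itself respects sinks $Z',Z$. Write $w=vu$ and $w'=v'u'$ accordingly. Induction applied to $R^{v'}\to R^v$ gives $\tau_0:S'\setminus Z'\to S\setminus Z$. Theorem~\ref{tightthm} applied to $R^{u'}\to R^u$ shows that $\phi=\epsilon y\tau_1$ on $\Qq\Phi_{Z'}$, with $y\in W_{D_R(u)}$ and $\tau_1(u')=u$.

Suppose that $r'$ matches $r$. The congruence shows that $r'\in Z'$ exactly when $r\in Z$. If $r\notin Z$, then $\tau_0(r')=r$. If $r\in Z$, Lemma~\ref{match} gives $\phi(\omega_{r'})=\epsilon_r\omega_r$ for a sign $\epsilon_r$, and so
$$\epsilon\,y\,\tw_{\tau_1(r')}=\epsilon_r\tw_r .$$
If $u\neq w_Z$, pairing with $\tw_b$ for some $b\in Z\setminus D_R(u)$ gives $\epsilon_r=\epsilon$. If $u=w_Z$, pairing these equations with one another shows that the $\epsilon_r$ agree, and we choose $\epsilon$ to be their common value. In both cases $\tau_1(r')=r$ and $y$ fixes $\omega_r$.

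Replace $\phi$ by $\epsilon y^{-1}\phi$, and identify $Z'$ with $Z$ through $\tau_1$. Now $\phi$ is the identity on $\Qq\Phi_Z$, and $\phi(\omega_r')=\omega_r$ for each matched $r\in Z$. It remains to show that $\tau_0$ and $\tau_1$ fit together.

For a node $t\notin Z$ adjacent to $Z$, let $s(t)\in Z$ be the node adjacent to it, and put $\xi_t=\tw_{s(t)}$. These weights are minuscule, and the nodes $t$ lie in distinct components of $S\setminus Z$. For $r\in Z$ we have $\omega_r=\tw_r+\sum_t\ip{\tw_r,\xi_t}\omega_t$. Therefore
\begin{equation}\label{linear}
\sum_{t'}\ip{\tw_r,\xi_{t'}}\,\phi(\omega_{t'})-\sum_t\ip{\tw_r,\xi_t}\,\omega_t=\phi(\omega_r')-\omega_r\in\Lambda .
\end{equation}
Completing the square in $q_Z$ gives $\sum_{s\in Z}\alpha_s\tw_s=\sum_{t,a}\ip{\xi_t,\xi_a}\omega_t\omega_a$ in $R^w$. Therefore
\begin{equation}\label{quadratic}
\sum_{t',a'}\ip{\xi_{t'},\xi_{a'}}\,\phi(\omega_{t'})\phi(\omega_{a'})=\sum_{t,a}\ip{\xi_t,\xi_a}\,\omega_t\omega_a\quad\text{in }R^v .
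\end{equation}

Project \eqref{linear} to a component $T=\tau_0(T')$ of $S\setminus Z$. Minuscule weights are not in the root lattice, so $T$ contains a node $t$ adjacent to $Z$ exactly when $T'$ contains such a node $t'$. In that case, with $\nu=\phi(\omega_{t'})$, the coefficient of $\omega_t$ gives
\begin{equation}\label{congruence}
\nu_t\,\xi_{t'}\equiv\xi_t\pmod{\Zz\Phi_Z}.
\end{equation}
In particular $\nu_t\neq0$. The ring $R^v$ is a tensor product over the components of $S\setminus Z$. Projecting \eqref{quadratic} to the factor for $T$ shows that $\nu^2$ is a positive multiple of $\omega_t^2$. By Lemma~\ref{match}, $t'$ matches $t$. Hence $\tau_0(t')=t$ and $\nu_t=\pm1$.

We may arrange that all the signs $\nu_t$ are positive. If $u\neq w_Z$, they are positive by Lemma~\ref{twist}. If some $r\in Z$ is matched, they are positive because \eqref{linear} vanishes for that $r$. In the remaining case, the cross terms of \eqref{quadratic} show that the signs agree. Here $\epsilon$ was chosen freely, and the other choice reverses all of them.

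Now \eqref{congruence} gives $s(t')=s(t)$. So $\tau=\tau_0\cup\tau_1$ is a diagram isomorphism, and it satisfies (1) and (3). It satisfies (2) because the weights of the component containing $Z$ are spanned over $\Qq$ by $\Phi_Z$ and the weights of the adjacent components of $S\setminus Z$.
\end{proof}

Part (1) is the implication (iv)$\implies$(i), and the proof of Theorem~\ref{main} is complete.

\section{The singular case}\label{counter}

\begin{proof}[Proof of Theorem~\ref{singular}]
The flag variety of type $D_n$ consists of the isotropic flags $V_1\subset\dots\subset V_{n-1}$ in $\Cc^{2n}$. Let $V_n^+$ and $V_n^-$ be the two maximal isotropic subspaces containing $V_{n-1}$. Let $x_1,\dots,x_n$ be the Chern roots of the dual of $V_n^+$, ordered by the flag, and put $E(z)=\prod(1+x_iz)=\sum e_iz^i$. Rationally, the cohomology ring is defined by $E(z)E(-z)=1$ and $e_n=0$.

Let $F$ be the $B$-stable isotropic plane, and put
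$$Y^\pm=\{V_n^\pm\cap F\neq0\},\qquad Y^0=\{V_1\perp F\},\qquad X=Y^+\cap Y^-,\qquad X'=Y^+\cap Y^0 .$$
These sets are closed and $B$-stable. To see that $X$ and $X'$ are Schubert varieties, we check that they are irreducible.

Vectors of $V_n^+\setminus V_{n-1}$ and $V_n^-\setminus V_{n-1}$ are never orthogonal. Hence $X=\{V_{n-1}\cap F\neq0\}$. This is the image of the irreducible variety of pairs $(l,V_\bullet)$ with $l$ a line in $F\cap V_{n-1}$. For $X'$, use the irreducible variety of pairs with $l\subset F\cap V_n^+$. There $V_1\perp l$, so the condition $V_1\perp F$ defines a Cartier divisor. The locus $F\subset V_n^+$ has codimension $n-2\geq2$, so it contains no component of this divisor. Off that locus, the condition says that $V_1$ lies in the hyperplane $V_n^+\cap F^\perp$ of $V_n^+$, which defines an irreducible set. So $X'$ is irreducible.

Next we find the kernels of restriction from $H^*(G/B;\Qq)$. Put $m=2n-3$ and $p_m=\sum x_i^m$. The set $Y^0$ is the preimage of the complement of the two largest cells of the quadric of dimension $2n-2$. Its kernel is therefore $(x_1^m)$.

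The set $Y^+$ is pulled back from the spinor variety of the spaces $V_n^+$. The torus fixed points that it misses there are those containing the opposite plane $\bar F$. So its kernel is generated by the classes of the subvarieties of $\{\bar F\subset V_n^+\}$. This locus is a smaller spinor variety, and restriction to it is surjective in cohomology. The kernel is thus generated by its class. Imposing the two basis vectors of $\bar F$ in turn shows that this class is $\frac12e_{n-1}\cdot\frac12e_{n-2}$. The coefficient of $z^m$ in $zE'(z)/E(z)=zE'(z)E(-z)$ gives $p_m=\pm e_{n-1}e_{n-2}$. So the kernel for $Y^+$ is $(p_m)$. Changing the sign of $x_n$, the kernel for $Y^-$ is $(p_m-2x_n^m)$.

For unions of Schubert varieties, the kernel for an intersection is the sum of the kernels. Hence
$$H^*(X;\Qq)=H^*(G/B;\Qq)/(p_m,\,x_n^m),\qquad H^*(X';\Qq)=H^*(G/B;\Qq)/(p_m,\,x_1^m).$$
The transposition of $x_1$ and $x_n$ lies in $W$ and interchanges these ideals. It acts on $H^*(G/B;\Zz)$, where the kernels are saturated. So $H^*(X;\Zz)\cong H^*(X';\Zz)$.

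Both varieties contain $\{F\subset V_n^+\}$, and hence all Schubert curves, so both have support $D_n$. By \cite[Theorem 1.3]{RS2}, two such Schubert varieties are isomorphic only if a diagram automorphism carries one to the other. For $n\geq5$, the only nontrivial diagram automorphism interchanges $V_n^+$ and $V_n^-$, and it preserves $X$. Finally $X\neq X'$, because every isotropic line occurs as $V_1$ in $X$.

The assertion in type $E$ follows, since each diagram of type $E$ contains $D_5$.
\end{proof}

\begin{remark}\label{sharp}
Theorem~\ref{main} fails if we admit the smooth Schubert varieties of any further generalized Cartan matrix. If the matrix has an entry $-j\leq-2$, one of its Schubert varieties is the Hirzebruch surface $\Sigma_j$. This is diffeomorphic, but not isomorphic, to one of the type $A$ Schubert varieties $\Sigma_0$ and $\Sigma_1$, as noted in \cite{RS2,LMP}. Otherwise the diagram contains an affine diagram $S\cup s_0$, with $S$ of type $A$, $D$ or $E$. Then $X_{s_0w_S}$ is a $G/B$-bundle over $\Pp^1$ twisted by the highest coroot. It is topologically trivial, since $G$ is simply connected. By \cite[Theorem 1.3]{RS2}, it is not isomorphic to $\Pp^1\times G/B$.

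Nor does the theorem extend to all partial flag varieties, even in type $A$. The varieties $\mathrm{Fl}(1,2;4)$ and $\mathrm{Fl}(1,3;4)$ are both diffeomorphic to $U(4)/(U(1)\times U(1)\times U(2))$, but their Fano indices are $1$ and $3$.
\end{remark}

\end{document}
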